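\documentclass[amsmath,amssymb,onecolumn]{revtex4-1}
\usepackage{hyperref}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Nc}{\mathcal{N}}

\begin{document}

\title{Correlated initial conditions in non-ideal gases: The equation of state to all orders and a correlation-induced phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pressure of a real gas with Gaussian initial correlations has been known to first order in the correlation function $\xi$ and in the Mayer function. We determine it rigorously, keeping all orders in both. For integrable $\xi$ we obtain a convergent virial series with an explicit error bound, whose leading correction is the known one. For non-negative $\xi\sim q^{-\gamma}$ with $0<\gamma\le3$ we express the free energy exactly, at all densities and temperatures, through that of the uncorrelated gas. The pressure reduction predicted earlier for $\gamma=2$ does not survive the resummation: below a positive density $\rho_\mathrm{c}$ the correction vanishes identically. For $1/2\le\gamma\le3$ and low temperature we prove that the correlations cause a phase transition at $\rho_\mathrm{c}$, where the uncorrelated gas has none. We also show that $k_\mathrm{B}T\ln\rho_\mathrm{c}\to-6E/(6-\gamma)$ as $T\to0$, with $E$ the ground-state binding energy per particle.
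\end{abstract}

\maketitle

\section{Introduction}

In the statistical field theory for classical particles of Bartelmann et al.\ \cite{bartelmann}, the initial positions are sampled from a Gaussian random field with correlation function $\xi$. Kozlikin et al.\ \cite{kozlikin} asked how such correlations change the pressure of a real gas. Keeping one Mayer function $f$ and one factor of $\xi$, they found the second virial coefficient $-\frac12\int(1+\xi)f$. For $\xi\propto q^{-2}$ they estimated a pressure reduction of $5\%$, and they named the analytic description of phase transitions as a goal for later work. The initial correlations have been treated to all orders for free particles \cite{fabis}, and the theory has been applied to Rydberg gases \cite{rydberg}. To our knowledge, however, the first-order formula has remained the best available equation of state, and its error has not been estimated.

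Here we keep all orders in both $f$ and $\xi$. If $\xi$ is integrable, the formula of \cite{kozlikin} is the first correction in a convergent series. For non-integrable power laws, which include the example of \cite{kozlikin}, it fails and is replaced by an exact variational formula with a phase transition.

Our starting point is that Gaussian correlations turn the gas into a mixture of monomers and dimers. This correspondence is familiar from monomer-dimer models on graphs \cite{heilmann,alberici}, and such mixtures are the subject of Wertheim's theory of association \cite{wertheim}. Cluster expansions around non-Poissonian point processes appear in \cite{nehring}. For integrable $\xi$ we adapt established methods for the virial series \cite{lp64,gruber,canonical,py,ueltschi}, and we claim no improvement of their constants at $\xi=0$. The long-ranged case lies outside these expansions. We treat it by coarse graining in the spirit of Lebowitz and Penrose \cite{lp66}. This leads to an entropy of pair distributions like the one known for random permutations \cite{adams}.

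Phase transitions have been proved for a mean-field monomer-dimer model on the complete graph \cite{alberici}, and in the continuum for specially constructed interactions \cite{continuum}. Droplets formed by container-scale attractions are studied in \cite{kiessling}. The transition found here is also of mean-field type, but it occurs for the textbook van der Waals potential and is driven by the initial correlations, however small their amplitude.

Section \ref{sec:model} defines the partition sum and bounds its cluster integrals. In Sect.\ \ref{sec:short} we recover the first-order result and complete it to all orders. Section \ref{sec:long} treats long-ranged correlations, and Sect.\ \ref{sec:conclusion} lists our conclusions. The longest proof is given in the Appendix.

\section{Fully interacting partition sum}\label{sec:model}

\subsection{Summary of the model}

We place $N$ particles in a periodic cube of side $L$ and volume $V$, and measure distances to the nearest image. As in \cite{kozlikin}, the energy is $U=\sum_{i<j}v(q_{ij})$ with
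\begin{equation}
v(q)=\begin{cases}\infty & q<R_0\\ -v_0\,(R_0/q)^s & q\ge R_0\end{cases}\;,\qquad s>3\;,\quad v_0\ge0\;.
\end{equation}
We choose units with $R_0=1$ and write $f=\e^{-\beta v}-1$.

Integrating the initial distribution of \cite{bartelmann} over the momenta leaves a weight for the positions which follows from Wick's theorem,
\begin{equation}
W_N=\Big\langle\prod_{i=1}^N\big(1+\delta(\vec q_i)\big)\Big\rangle=\sum_{M}\prod_{\{i,j\}\in M}\xi(q_{ij})\;.
\label{eq:W}
\end{equation}
The sum runs over all sets $M$ of disjoint pairs of particles, including the empty set. We call the pairs dimers and the unpaired particles monomers. Reference \cite{kozlikin} keeps the terms with at most one dimer. We take the right-hand side as the definition of $W_N$, so that model functions $\xi$ which are not covariances are admitted as well.

Three constants characterise the potential. The first is the largest binding energy $D$ of one particle in a configuration without overlaps, which is finite since $s>3$. Removing any one particle gives
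\begin{equation}
\e^{-\beta U_N}\le\e^{\beta D}\,\e^{-\beta U_{N-1}}\;.
\label{eq:remove}
\end{equation}
The second is
\begin{equation}
C=\int\d^3q\,\big(1-\e^{-\beta|v|}\big)\;,\qquad \frac{4\pi}{3}\le C\le\frac{4\pi}{3}\Big(1+\frac{3\beta v_0}{s-3}\Big)\;.
\label{eq:C}
\end{equation}
The third is the ground-state binding energy per particle, $E=\sup(-U_k/k)$, where the supremum runs over all $k$ and all $k$-particle configurations in $\mathbb{R}^3$. Close packing with twelve neighbours shows that $E\ge6v_0$.

In the periodic cube we have
\begin{equation}
U_k\ge-kE\qquad\text{and}\qquad U_k\ge-(k-1)E'\quad\text{for every }E'\ge\tfrac{13}{12}E\;.
\label{eq:stab}
\end{equation}
The first bound follows by continuing the configuration periodically, which adds only attractive terms to the energy per cell. The second (cf.\ \cite{procacci}) follows from the first if $k\ge13$, and from $-U_k\le k(k-1)v_0/2$ if $k\le12$.

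\subsection{Pressure and equation of state}

Let $Z_N=\int\d^{3N}q\,W_N\e^{-\beta U}$, and let $Z_N^\mathrm{id}=\int\d^{3N}q\,W_N$ be the normalisation of the initial distribution. The free energy is $F=-k_\mathrm{B}T\ln(V^NQ_N)$ with $Q_N=Z_N/Z_N^\mathrm{id}$. In the limit $V\to\infty$, $N/V\to\rho$, with $\xi$ held fixed, we define
\begin{equation}
a(\rho)=-\lim\frac{\ln Q_N}{V}\;,\qquad\beta P=\rho+\rho\,a'(\rho)-a(\rho)\;.
\label{eq:P}
\end{equation}
The second relation is $P=-\partial F/\partial V$. In \cite{kozlikin} it is assumed that $\bar\xi:=\int\d^3q\,\xi=P_\delta(0)$ vanishes, which makes the normalisation trivial. We keep the normalisation because the power law used there as an example violates this assumption.

The subscript $0$ denotes the uncorrelated gas, for which we use the following standard facts \cite{ruelle}. Let $Q_\ell(m)$ be the mean of $\e^{-\beta U}$ for $m$ independent uniform points in a non-periodic cube of side $\ell$, and let $\rho_\mathrm{cp}$ be the close-packing density. As $\ell\to\infty$,
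\begin{equation}
-\ell^{-3}\ln Q_\ell(m)=a_0(m/\ell^3)+o(1)
\label{eq:ruelle}
\end{equation}
uniformly for $m/\ell^3$ in compact subsets of $[0,\rho_\mathrm{cp})$. The function $a_0$ is continuous there and is the same for periodic boundary conditions. Moreover, $Q_\ell(m)\neq0$ requires $m/\ell^3\le\rho_\mathrm{cp}+o(1)$.

\subsection{Cluster expansion to all orders}

We insert (\ref{eq:W}) and $\e^{-\beta U}=\prod_{i<j}(1+f_{ij})$ into $Z_N$. This gives a sum over graphs with $f$-lines and $\xi$-lines in which no two $\xi$-lines meet. Sorting by connected components yields
\begin{equation}
Z_N=\sum_{\text{partitions of }\{1,\dots,N\}}\ \prod_{\text{blocks }A}V c^{(L)}_{|A|}\;.
\label{eq:partition}
\end{equation}
Here $Vc_k^{(L)}$ is the integral of the sum of all connected graphs on $k$ labelled points, and $c_1^{(L)}=1$.

To bound these integrals we use the tree-graph inequality of Procacci and Yuhjtman \cite{py}, in the form given in \cite{ueltschi}. Let numbers $u_{XY}$ and $b_X\ge0$ satisfy $\sum_{X<Y\in I}u_{XY}\ge-\sum_{X\in I}b_X$ for every subset $I$ of a finite vertex set. Then
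\begin{equation}
\Big|\sum_{\text{connected graphs}}\ \prod_{XY}\big(\e^{-u_{XY}}-1\big)\Big|\le\e^{\sum_Xb_X}\sum_{\text{trees}}\ \prod_{XY}\big(1-\e^{-|u_{XY}|}\big)\;,
\label{eq:tree}
\end{equation}
where the products run over the edges. Values $u_{XY}=+\infty$ are included by taking a limit.

Fix $M$ on $k\ge2$ points and take its monomers and dimers as the vertices $X$. Let $k_X\in\{1,2\}$ be their sizes, $v_X$ their internal energies, and $u_{XY}=\beta\sum_{i\in X,j\in Y}v_{ij}$. The sum over the $f$-lines equals $\prod_X\e^{-\beta v_X}$ times the sum on the left of (\ref{eq:tree}). We may assume that all $v_X$ are finite, since the term vanishes otherwise. By (\ref{eq:stab}) the choice
\begin{equation}
b_X=\beta\Big(k_X\frac{k-1}{k}E'+v_X\Big)\ge0
\end{equation}
is admissible, and it gives $\prod_X\e^{b_X-\beta v_X}=\e^{\beta(k-1)E'}$.

Next we use $1-\e^{-|u_{XY}|}\le\sum_{i\in X,j\in Y}(1-\e^{-\beta|v_{ij}|})$. Each resulting term is a tree on the $k$ particles whose edges carry either $|\xi|$ or $1-\e^{-\beta|v|}$. After summing over $M$, each such two-coloured tree occurs at most once. There are $k^{k-2}$ trees, so with $S=\int\d^3q\,|\xi|$ we obtain
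\begin{equation}
|c_k^{(L)}|\le k^{k-2}K^{k-1}\;,\qquad K=\e^{\beta E'}(C+S)\;.
\label{eq:ck}
\end{equation}
If $S<\infty$, trees with an edge longer than $L/4k$ contribute $o(1)$ to this bound. Hence $c_k^{(L)}$ converges to the corresponding integral $c_k$ in infinite space. For $\xi=0$ we may also take $b_X=\beta E$, which gives
\begin{equation}
|c_k^{(L)}|\le k^{k-2}\,C^{k-1}\,\e^{\beta\min\{kE,\,(k-1)E'\}}\qquad(\xi=0)\;.
\label{eq:ck0}
\end{equation}

\section{Recovery and completion of the first-order equation of state}\label{sec:short}

In this section $S<\infty$, and $\xi$ may have either sign. We follow the ratio method of Gruber and Kunz \cite{gruber}. Put $r_N=VZ_N/Z_{N+1}$. Singling out the block which contains the last particle in (\ref{eq:partition}) gives
\begin{equation}
\frac1{r_N}=1+\sum_{k\ge2}\binom{N}{k-1}\frac{c_k^{(L)}}{V^{k-1}}\,r_{N-1}\cdots r_{N-k+1}\;.
\label{eq:rec}
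\end{equation}
We need the tree-function identities, valid for $x=w\e^{-w}$ with $0\le w<1$,
\begin{equation}
\sum_{k\ge2}\frac{k^{k-2}x^{k-1}}{(k-1)!}=\e^w-1\;,\qquad\sum_{k\ge2}\frac{k^{k-2}x^{k-1}}{(k-2)!}=\frac{w\,\e^w}{1-w}\;.
\end{equation}
Choose $w=0.3$ and $\bar r=1/(2-\e^w)\approx1.538$, so that $\bar r/7<w\e^{-w}$. For $N/V\le1/(7K)$, induction in (\ref{eq:rec}) gives $|1/r_N-1|\le\e^w-1$ and therefore $0<r_N\le\bar r$. In particular $Z_N>0$.

For complex $|\rho|\le1/(7K)$, the same estimate shows that the map
\begin{equation}
r\mapsto\Big[1+\sum_{k\ge2}\frac{c_k\,(\rho r)^{k-1}}{(k-1)!}\Big]^{-1}
\end{equation}
sends the disc $|r|\le\bar r$ into itself. Its derivative is bounded by $\bar r\,w\e^w/(1-w)<0.9$. It thus has a unique fixed point $r(\rho)$, which is analytic in $\rho$ and obeys $|\ln r|\le\ln\bar r<1/2$.

Now fix a real $\rho<1/(7K)$ and let $d=\limsup_{L\to\infty}\max_{j\le N}|r_j-r(j/V)|$. Subtract the fixed-point equation from (\ref{eq:rec}). For each $k$ the coefficients converge uniformly in $j$, and the products of ratios differ by at most $(k-1)\bar r^{k-2}(d+o(1))$. The series is dominated by means of (\ref{eq:ck}). Hence $d\le0.9\,d$, so $d=0$.

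The argument also applies to $Z_N^\mathrm{id}$, for which $c_2=\bar\xi$ and $c_k=0$ for $k\ge3$. Since $\ln(Z_N/V^N)=-\sum_{j<N}\ln r_j$, the limit (\ref{eq:P}) exists and
\begin{equation}
a(\rho)=\int_0^\rho\d n\,\ln\frac{r(n)}{r_\mathrm{id}(n)}=\sum_{k\ge2}\frac{B_k}{k-1}\rho^k\;.
\label{eq:a}
\end{equation}
As $|a'|<1$ on the disc, Cauchy's estimate gives $|B_k|\le(7K)^{k-1}$. Setting $z=\rho r$ and $z_\mathrm{id}=\rho r_\mathrm{id}$, we have $\d(\beta P)=\d\rho+\rho\,\d\ln z-\rho\,\d\ln z_\mathrm{id}$, which can be integrated term by term. We arrive at the following statement.

\medskip\noindent\textbf{Result 1.} \emph{Let $\xi$ be integrable and $\rho<1/(7K)$. Then}
\begin{equation}
\beta P=\sum_{k\ge1}\frac{c_kz^k}{k!}+\frac{\bar\xi}{2}z_\mathrm{id}^2\;,\qquad\rho=\sum_{k\ge1}\frac{c_kz^k}{(k-1)!}=z_\mathrm{id}+\bar\xi z_\mathrm{id}^2\;.
\label{eq:eos}
\end{equation}
\emph{The virial series converges, and for every $m\ge1$}
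\begin{equation}
\Big|\beta P-\rho-\sum_{k=2}^mB_k\rho^k\Big|\le\rho\,\frac{(7K\rho)^m}{1-7K\rho}\;.
\end{equation}

Inverting (\ref{eq:eos}) gives $B_2=-(c_2-\bar\xi)/2$ and $B_3=c_2^2-c_3/3-\bar\xi^2$. With $\bar f=\int f$ and $I=\int\xi f$, the cluster integrals are $c_2=\bar f+\bar\xi+I$ and
\begin{equation}
c_3=3\bar f^2+6\bar f(\bar\xi+I)+\int\d^3q_2\,\d^3q_3\,\big[f_{12}+3\xi_{12}(1+f_{12})\big]f_{13}f_{23}\;.
\end{equation}
Therefore
\begin{align}
B_2&=-\frac12\int\d^3q\,(1+\xi)f\;,\label{eq:B2}\\
B_3&=-\int\d^3q_2\,\d^3q_3\,\Big[\frac{f_{12}}{3}+\xi_{12}(1+f_{12})\Big]f_{13}f_{23}+I^2+2I\bar\xi\;.\label{eq:B3}
\end{align}
Equation (\ref{eq:B2}) is the coefficient of \cite{kozlikin}, now established to all orders in $\xi$. The last term in (\ref{eq:B3}) multiplies the first-order pressure correction by $1-4\rho\bar\xi$. For a power law $\xi\propto q^{-\gamma}$ this factor diverges as $\gamma\downarrow3$, so slower decay needs a different method.

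\section{Long-ranged initial correlations}\label{sec:long}

From here on $\xi$ is bounded and non-negative, and $q^\gamma\xi(q)$ tends to a positive constant as $q\to\infty$, with $0<\gamma\le3$.

\subsection{Free energy at all densities}

The integral $S_L$ of $\xi$ over the cube now diverges, like $L^{3-\gamma}$ for $\gamma<3$ and like $\ln L$ for $\gamma=3$. By (\ref{eq:W}), the distribution $W_N/Z_N^\mathrm{id}$ can be sampled in two steps. First choose the number $j$ of dimers with probability
\begin{equation}
\omega_j\propto\frac{(S_L/2V)^j}{j!\,(N-2j)!}\;.
\end{equation}
Then draw $j$ independent pairs with density $\xi(|\vec q-\vec q\,'|)/(VS_L)$, and $N-2j$ independent uniform monomers.

Let $J=\lfloor N/2\rfloor$. Taking ratios of successive weights gives $\omega_{J-i}\le\omega_J(NV/S_L)^i/(2i)!$. For each fixed $\lambda\ge0$ we thus have
\begin{equation}
\sum_i\omega_{J-i}\,\e^{2\lambda i}\le\omega_J\cosh\Big(\e^\lambda\sqrt{NV/S_L}\Big)=\omega_J\,\e^{o(V)}\;.
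\label{eq:monomers}
\end{equation}
So almost every particle belongs to a dimer, and a typical dimer is much longer than the range of the potential. The correlations can then act only through the large-scale density profile.

To describe this profile, rescale the cube to the unit torus $\mathbb{T}$. Let $\mu$ be a probability density on $\mathbb{T}$ with $\sup\rho\mu<\rho_\mathrm{cp}$. For $\gamma<3$, let $\kappa(x)\propto|x|^{-\gamma}$ be normalised on $\mathbb{T}$, and let $\pi(x,y)$ be a symmetric probability density with marginal $\mu$. We define
\begin{equation}
H=\iint\d x\,\d y\,\pi\ln\frac{\pi(x,y)}{\kappa(x-y)}\quad(\gamma<3)\;,\qquad H=\int\d x\,\mu\ln\mu\quad(\gamma=3)\;.
\label{eq:H}
\end{equation}
The matching upper and lower bounds derived in the Appendix give the free energy.

\medskip\noindent\textbf{Result 2.} \emph{For every $\beta>0$ and $0<\rho<\rho_\mathrm{cp}$, the limit (\ref{eq:P}) exists and equals}
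\begin{equation}
a(\rho)=\inf\Big\{\frac\rho2H+\int\d x\,a_0\big(\rho\mu(x)\big)\Big\}\;.
\label{eq:var}
\end{equation}
\emph{The infimum runs over all such $\pi$ if $\gamma<3$, and over all such $\mu$ if $\gamma=3$. In the latter case}
\begin{equation}
a(\rho)=g^{**}(\rho)-\tfrac12\rho\ln\rho\;,\qquad g(n)=a_0(n)+\tfrac12n\ln n\;,
\label{eq:envelope}
\end{equation}
\emph{where $g^{**}$ is the convex envelope of $g$ on $[0,\rho_\mathrm{cp})$.}
\medskip

The free energy thus depends on $\xi$ only through $\gamma$. Taking $\pi=\kappa$, or $\mu=1$, shows that $a\le a_0$. Since relative entropy does not increase on passing to a marginal,
\begin{equation}
H\ge\int\d x\,h(\mu)\;,\qquad h(t)=t\ln t-t+1\ge0\;.
\label{eq:marginal}
\end{equation}
Hence (\ref{eq:envelope}) is a lower bound on $a$ for every $\gamma\le3$.

\subsection{Equation of state at low density}

Let $\rho_\mathrm{c}$ be the supremum of all $\rho$ such that $a=a_0$ on $(0,\rho]$. To bound it from below we need two estimates on $a_0$. Fix $\alpha\in[\frac12,\frac{12}{13}]$, take $E'=E/\alpha$, and put $n_1=\e^{-\beta E/\alpha}/C$.

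First, (\ref{eq:a}) with $\xi=0$ and $x=7n/n_1<1$ gives $|a_0'(n)|\le2x/(1-x)$ and $|na_0''(n)|\le(1-x)^{-2}-1$. For each $\eta\in(0,\frac12]$ there is therefore a $\sigma\in(0,1)$, depending only on $\eta$, such that
\begin{equation}
|a_0'(n)|\le\eta\;,\qquad|na_0''(n)|\le\eta\qquad\text{for }n\le\sigma n_1\;.
\label{eq:small}
\end{equation}
For $\eta=\frac12$ we can take $\sigma=1/42$.

Second, at all densities,
\begin{equation}
a_0(n)\ge-n\big(\alpha y+\tfrac12\big)\;,\qquad y=\max\{0,\ln(n/n_1)\}\;.
\label{eq:large}
\end{equation}
For $y>\beta E/\alpha$ this follows from $a_0\ge-\beta En$. For $0\le y\le\beta E/\alpha$, the exponent in (\ref{eq:ck0}) is at most $k\alpha y+(k-1)(\beta E/\alpha-y)$, because this expression interpolates linearly between its two entries. Hence $|c_k^{(L)}|\le k^{k-2}\e^{k\alpha y}n^{1-k}$. With $z=n\e^{-1-\alpha y}$, Eq.\ (\ref{eq:partition}) gives
\begin{equation}
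\frac{z^NZ_N}{N!}\le\exp\Big(V\sum_{k\ge1}\frac{|c_k^{(L)}|z^k}{k!}\Big)\le\exp\Big(Vn\sum_{k\ge1}\frac{k^{k-2}\e^{-k}}{k!}\Big)=\e^{Vn/2}\;,
\end{equation}
and Stirling's formula with $N/V\to n$ yields (\ref{eq:large}).

Now define
\begin{equation}
\Delta(t)=\frac{a_0(\rho)+\rho\,a_0'(\rho)(t-1)-a_0(\rho t)}{\rho}\;.
\end{equation}
By (\ref{eq:var}), the equality $a(\rho)=a_0(\rho)$ follows if every trial state satisfies
\begin{equation}
\int\d x\,\Delta(\mu)\le\tfrac12H\;.
\label{eq:goal}
\end{equation}
Put $t_1=\sigma n_1/\rho$ and assume $t_1>1$. Both $\Delta$ and $h$ vanish at $t=1$ together with their first derivatives, and (\ref{eq:small}) gives $\Delta''\le\eta/t=\eta h''$ for $t\le t_1$. For $t>t_1$ we use (\ref{eq:small}) at the density $\rho$ and (\ref{eq:large}) at $\rho t$. This gives
\begin{equation}
\Delta(t)\le\begin{cases}\eta\,h(t)&t\le t_1\\ t\,[\alpha\ln(t/t_1)+1]&t>t_1\end{cases}\;.
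\label{eq:Delta}
\end{equation}
Take $\alpha=\eta=\frac12$. If $t_1\ge\e^3$, then $\Delta\le h/2$ everywhere, and (\ref{eq:marginal}) implies (\ref{eq:goal}). Since $42\,\e^3<10^3$, we have shown the following.

\medskip\noindent\textbf{Result 3.} \emph{For $0<\gamma\le3$ and every temperature, $\rho_\mathrm{c}\ge10^{-3}\,\e^{-2\beta E}/C$. Below $\rho_\mathrm{c}$ the pressure is exactly that of the uncorrelated gas.}

\subsection{Phase transition}

Let $v_0>0$ and $\frac12\le\gamma\le3$. We now determine $\rho_\mathrm{c}$ at low temperature.

For $\gamma<3$ we first sharpen (\ref{eq:marginal}). Choose $\frac12<\alpha<\alpha'<1-\gamma/6$, which implies $\alpha<12/13$. Define $p$ by $1/p=2-2\alpha'$. Then $1<p<3/\gamma$, so $\|\kappa\|_p<\infty$.

Let $\Omega=\{\mu>t_1\}$ and $m=\int_\Omega\mu\le1$. Let $\phi=\mu^{\alpha'}$ on $\Omega$ and $\phi=1$ elsewhere. From $\phi\le1+\mu^{\alpha'}1_\Omega$ and Young's convolution inequality,
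\begin{equation}
\iint\kappa(x-y)\,\phi(x)\phi(y)\le1+2m+\|\kappa\|_p\,m^{2\alpha'}\le\e^{2cm}\;,\qquad c=1+\tfrac12\|\kappa\|_p\;.
\end{equation}
Gibbs' inequality, $H\ge2\int\mu\ln\phi-\ln\iint\kappa\,\phi\,\phi$, then gives $\frac12H\ge\int_\Omega\mu\,(\alpha'\ln\mu-c)$. We average this bound and (\ref{eq:marginal}) with the weights $\alpha/\alpha'$ and $1-\alpha/\alpha'$, and find
\begin{equation}
\tfrac12H\ge\eta\int h(\mu)+\int_\Omega\mu\,(\alpha\ln\mu-c)\;,\qquad\eta=\tfrac12\Big(1-\frac{\alpha}{\alpha'}\Big)\;.
\end{equation}
Comparison with (\ref{eq:Delta}) proves (\ref{eq:goal}) as soon as $\alpha\ln t_1\ge1+c$. Thus
\begin{equation}
\rho_\mathrm{c}\ge\sigma\,\e^{-(1+c)/\alpha}\;\frac{\e^{-\beta E/\alpha}}{C}\;,
\label{eq:lower}
\end{equation}
where $\sigma$ and $c$ do not depend on $\beta$. For $\gamma=3$ we use Result 3 instead.

For the opposite bound we collect the particles in a droplet. Given $\varepsilon>0$, choose $k$ points at mutual distances greater than $1$ with $U_k<-k(E-\varepsilon)$. These inequalities persist when each point moves within a small ball of volume $u$. Repeat this cluster periodically, with a period so large that no cores overlap and that the density $n$ is below $\rho_\mathrm{cp}$. Different copies attract each other, so the uncorrelated gas at this density has $Z_N/N!\ge u^N\e^{\beta N(E-\varepsilon)}$. Hence
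\begin{equation}
a_0(n)/n\le-\beta(E-\varepsilon)+O(1)\;,
\end{equation}
where $n$ and the terms $O(1)$ are independent of $\beta$.

For $\gamma<3$ let $\pi$ be uniform on $\Lambda\times\Lambda$, where $\Lambda\subset\mathbb{T}$ is a cube of volume $\theta=\rho/n$. On this set $\kappa\ge\mathrm{const}\cdot\theta^{-\gamma/3}$, so $H\le(2-\gamma/3)\ln(1/\theta)+O(1)$. For $\gamma=3$ the same bound holds with $\mu$ uniform on $\Lambda$. At the density $\rho=\e^{-\beta\nu}$, Eq.\ (\ref{eq:var}) gives
\begin{equation}
a(\rho)/\rho\le\beta\big[-E+\varepsilon+(1-\gamma/6)\,\nu\big]+O(1)\;.
\label{eq:droplet}
\end{equation}

Since $\gamma\ge\frac12$, we can choose $\nu$ with $\frac{13}{12}E<\nu<6E/(6-\gamma)$. For small $\varepsilon$ the right-hand side of (\ref{eq:droplet}) tends to $-\infty$ as $\beta\to\infty$. On the other hand, for $\xi=0$ and $E'=\frac{13}{12}E$ we have $K\rho\to0$. By (\ref{eq:a}), $a_0$ is then analytic up to and beyond $\rho$, and $a_0(\rho)/\rho\to0$. For large $\beta$ it follows that $a(\rho)<a_0(\rho)$, and so $\rho_\mathrm{c}\le\e^{-\beta\nu}$.

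In particular, $a_0$ is analytic at $\rho_\mathrm{c}$. If $a$ were analytic there too, the equality $a=a_0$ would extend beyond $\rho_\mathrm{c}$, contrary to the definition of $\rho_\mathrm{c}$. Finally, we let $\alpha\uparrow1-\gamma/6$ in (\ref{eq:lower}) and $\nu\uparrow6E/(6-\gamma)$, and note that $\ln C=o(\beta)$ by (\ref{eq:C}).

\medskip\noindent\textbf{Result 4.} \emph{Let $v_0>0$ and $\frac12\le\gamma\le3$. At every sufficiently low temperature, the free energy of the correlated gas is non-analytic at $\rho_\mathrm{c}$, while that of the uncorrelated gas is analytic there. The transition density obeys}
\begin{equation}
\lim_{T\to0}k_\mathrm{B}T\ln\rho_\mathrm{c}=-\frac{6E}{6-\gamma}\;.
\label{eq:rhoc}
\end{equation}

Wherever $a<a_0$, only non-uniform profiles $\mu$ come close to the infimum in (\ref{eq:var}). For $\gamma=3$ the envelope $g^{**}$ is linear near such a density, and (\ref{eq:P}) gives a coexistence segment $\beta P=\rho/2+\mathrm{const}$.

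\subsection{Consequences for the power-law model}

The example of \cite{kozlikin} is $\xi=A(q/q_0)^{-\gamma}$ outside the core and $\xi=0$ inside, with $s=6$. Restoring $R_0$, the correction found there is
\begin{equation}
\Delta P_\mathrm{cor}=-2\pi\rho^2A\,q_0^\gamma\,\frac{v_0R_0^{3-\gamma}}{3+\gamma}\;.
\label{eq:old}
\end{equation}
For $\gamma>3$, Result 1 confirms that this is the leading term in $\rho$ and $\beta v_0$.

For $\gamma\le3$, expression (\ref{eq:old}) is still finite, but it is not the low-density limit of the full theory. The exact free energy is independent of $A>0$ at every density, and the correction is zero below $\rho_\mathrm{c}$. The reason is that each particle carries at most one $\xi$-line in (\ref{eq:W}). If $\xi$ is not integrable, this line almost always ends on a distant partner, so $\xi$ is no longer the pair correlation of the ensemble. Dropping the normalisation would not restore (\ref{eq:old}). By (\ref{eq:monomers}), $Z_N^\mathrm{id}\propto(VS_L)^{N/2}\e^{o(V)}$, which would only add the term $-\gamma\rho/6$ to $\beta P$, independently of $A$ and $v$.

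The constant in Result 3 is too crude to cover the nitrogen state point of \cite{kozlikin}, where $k_\mathrm{B}T\approx3.8\,v_0$. We therefore add an estimate which is not rigorous. By (\ref{eq:envelope}) and (\ref{eq:marginal}), $a=a_0$ at all densities if $g$ is convex, that is, if $\partial(\beta P_0)/\partial\rho\ge\frac12$ everywhere. If $P_0$ is approximated by the van der Waals isotherm, the minimum of this derivative is $3(\beta v_0)^{2/3}-2\beta v_0$ for $\beta v_0\ge1$, and $1$ otherwise. The condition becomes $k_\mathrm{B}T\ge(6\sqrt3-10)\,v_0\approx0.39\,v_0$, which the nitrogen example satisfies by a wide margin.

\section{Conclusions}\label{sec:conclusion}

We have evaluated the equation of state of the correlated gas of \cite{kozlikin} without truncating the correlations or the interaction. We found the following.
\begin{itemize}
\item For integrable $\xi$ the pressure has a convergent virial series with $|B_k|\le(7K)^{k-1}$. The known second coefficient is exact, and the third is given by (\ref{eq:B3}).
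\item For non-negative $\xi\sim q^{-\gamma}$ with $0<\gamma\le3$, the free energy is given by (\ref{eq:var}) at all densities and temperatures. The pressure correction vanishes identically at low density.
\item For $\frac12\le\gamma\le3$, correlations of any amplitude cause a phase transition at low temperature, with the asymptotic location (\ref{eq:rhoc}). For $\gamma=2$ this reads $\rho_\mathrm{c}=\exp[-\frac32\beta E+o(\beta)]$.
\end{itemize}
Like \cite{kozlikin}, we have considered the static pressure (\ref{eq:P}) at the initial time. We have not treated time evolution, non-integrable $\xi$ of varying sign, or the transition for $\gamma<\frac12$.

\section{Appendix: Proof of the variational formula}

\subsection{Coarse graining}

Divide the cube into $\Nc$ cubic cells $c$ of side $\ell$, and introduce a length $\ell'\gg\ell$. For $\gamma<3$ take $L/\ell=\lceil\ln L\rceil$ and $\ell'=\sqrt{\ell L}$. For $\gamma=3$ take $L/\ell=\lceil L/\ln L\rceil$ and $\ell'=\ell^2$. In both cases a dimer is shorter than $2\ell'$ with probability $o(1)$.

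For two cells at distance at least $\ell'$, let $G_{cc'}$ be proportional to the infimum of $\xi$ over $c\times c'$. Set $G_{cc'}=0$ for all other pairs of cells, and normalise $G$ to total mass one. The matrix $G$ is symmetric, and its row sums equal $1/\Nc$ by translation invariance.

On the retained pairs of cells, the infimum equals $(1-o(1))\,\xi$ uniformly. We can therefore sample each dimer so that it is \emph{regular} with probability $1-o(1)$. A regular dimer chooses a type $(c,c')$ with probability $G_{cc'}$ and places its ends independently and uniformly in these two cells. For $\gamma<3$ we also have
\begin{equation}
\Nc^2G_{cc'}=(1+o(1))\,\kappa(x-y)\qquad\text{for }Lx\in c\;,\ Ly\in c'\;,
\label{eq:G}
\end{equation}
uniformly on the retained pairs.

Suppose that each cell contains $m_c$ independent uniform particles. In a configuration without overlaps, only $O(V/\sqrt\ell)$ particles lie within a distance $\sqrt\ell$ of a cell face. Every other particle has binding energy $O(\ell^{(3-s)/2})$ to the other cells. The attraction between cells is thus $o(V)$. Dropping the hard cores between cells gives
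\begin{equation}
\langle\e^{-\beta U}\rangle\le\e^{o(V)}\prod_cQ_\ell(m_c)\;.
\label{eq:cellup}
\end{equation}
Conversely, confine the particles to concentric cubes of side $\ell-1$, at the cost of a factor $(1-1/\ell)^{3\sum_c m_c}=\e^{-o(V)}$. The interaction between cells is then purely attractive and can be dropped. If all $m_c/\ell^3$ stay below a constant smaller than $\rho_\mathrm{cp}$, Eq.\ (\ref{eq:ruelle}) gives
\begin{equation}
\langle\e^{-\beta U}\rangle\ge\exp\Big[-\ell^3\sum_ca_0(m_c/\ell^3)-o(V)\Big]\;.
\label{eq:celllow}
\end{equation}

\subsection{Upper bound on the partition sum}

Let $N_*$ be the number of particles which are not in regular dimers. By (\ref{eq:monomers}) and the independence of the dimers, $\langle\e^{\lambda N_*}\rangle=\e^{o(V)}$ for every $\lambda\ge0$. By Markov's inequality there are numbers $\varepsilon_L\to0$ with $V^{-1}\ln\mathrm{Prob}(N_*>\varepsilon_LV)\to-\infty$. This event is negligible because $\e^{-\beta U}\le\e^{\beta EN}$.

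On its complement we remove the $N_*$ particles using (\ref{eq:remove}), and apply (\ref{eq:cellup}). At most $(\mathrm{const}\cdot\ell^3)^{\Nc}=\e^{o(V)}$ occupation vectors $m=(m_c)$ contribute. Up to the negligible term,
\begin{equation}
Q_N\le\e^{o(V)}\max_{j,\,m}\ \mathrm{Prob}_j(m)\prod_cQ_\ell(m_c)\;.
\label{eq:max}
\end{equation}
Here $\mathrm{Prob}_j$ refers to $j$ regular dimers, and $0\le N-2j\le\varepsilon_LV$. Let $\mu=\Nc m_c/(2j)$ on the rescaled cell $c$. We claim that
\begin{equation}
\mathrm{Prob}_j(m)\le\e^{-jH+o(V)}\;,
\label{eq:prob}
\end{equation}
where for $\gamma<3$ the entropy $H$ belongs to some symmetric $\pi$ with marginal $\mu$.

For $\gamma<3$, let $t_{cc'}$ count the dimers of each type. There are at most $(N+1)^{\Nc^2}=\e^{o(V)}$ such tables, so it suffices to consider the most probable one compatible with $m$. Its multinomial probability is at most $\exp[-\sum t_{cc'}\ln(t_{cc'}/jG_{cc'})]$. Let $\pi$ be the step density with masses $t_{cc'}/j$. By (\ref{eq:G}) the exponent equals $-jH+o(V)$. Symmetrising $\pi$ does not increase $H$ and produces the marginal $\mu$.

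For $\gamma=3$, let $\mu_c$ be the value of $\mu$ on the cell $c$. Then
\begin{equation}
\mathrm{Prob}_j(m)\prod_c\mu_c^{m_c/2}\le\Big(\sum_{c,c'}G_{cc'}\sqrt{\mu_c\mu_{c'}}\Big)^j\le\Big(\sum_{c,c'}G_{cc'}\frac{\mu_c+\mu_{c'}}{2}\Big)^j=1\;,
\end{equation}
which is (\ref{eq:prob}).

It remains to keep the profile away from close packing. For $\varepsilon\in(0,1)$ put $\mu_\varepsilon=(1-\varepsilon)\mu+\varepsilon$ and, if $\gamma<3$, $\pi_\varepsilon=(1-\varepsilon)\pi+\varepsilon\kappa$. Convexity gives $H_\varepsilon\le(1-\varepsilon)H$, so $jH\ge\rho VH_\varepsilon/2$ for large $L$. Since $\rho\mu\le\rho_\mathrm{cp}+o(1)$, the densities $\rho\mu_\varepsilon$ lie in a fixed compact subset of $[0,\rho_\mathrm{cp})$.

In cells with $\mu>1$ we use (\ref{eq:remove}) to lower the density to $\rho\mu_\varepsilon+o(1)$, which removes at most $\varepsilon\rho_\mathrm{cp}\ell^3$ particles per cell. In the other cells we use the uniform continuity of $a_0$ on $[0,\rho]$. Then (\ref{eq:ruelle}), (\ref{eq:max}) and (\ref{eq:prob}) yield
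\begin{equation}
-\frac{\ln Q_N}{V}\ge\frac\rho2H_\varepsilon+\int a_0(\rho\mu_\varepsilon)-\zeta(\varepsilon)-o(1)\;,
\end{equation}
where $\zeta(\varepsilon)\to0$ as $\varepsilon\to0$. The first two terms on the right add up to at least the infimum in (\ref{eq:var}). We let $L\to\infty$ and then $\varepsilon\to0$.

\subsection{Lower bound on the partition sum}

By (\ref{eq:monomers}) with $\lambda=0$, the probability of having $J$ dimers, all of them regular, is $\e^{-o(V)}$. If $N$ is odd, we regard the remaining monomer as one end of a further regular dimer and add its partner using (\ref{eq:remove}). It therefore suffices to consider $j=\lceil N/2\rceil$ regular dimers.

Consider a trial state with marginal $\mu$ and finite $H$. Suppose that there are symmetric probability matrices $\tau_{cc'}$, with profiles $\mu_L=\Nc\sum_{c'}\tau_{cc'}$, such that
\begin{equation}
\limsup_{L\to\infty}\,\sup\rho\mu_L<\rho_\mathrm{cp}\;,\qquad\mu_L\to\mu\ \text{in }L^1\;,\qquad\limsup_{L\to\infty}H_L\le H\;,
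\label{eq:trial}
\end{equation}
where $H_L=\sum\tau_{cc'}\ln(\tau_{cc'}/G_{cc'})$.

Let $\mathcal{A}$ be the event that $|m_c/\ell^3-\rho\mu_L|\le\varepsilon$ in every cell. If the types are drawn from $\tau$, Bernstein's inequality bounds the probability of the complement by $2\Nc\e^{-\mathrm{const}\cdot\ell^3}$. This tends to zero because $\ell^3\gg\ln L$. The entropy inequality
\begin{equation}
\ln\mathrm{Prob}_G(\mathcal{A})\ge-\frac{jH_L+\ln2}{\mathrm{Prob}_\tau(\mathcal{A})}
\end{equation}
and (\ref{eq:celllow}) then give, after $\varepsilon\to0$,
\begin{equation}
\limsup_{L\to\infty}\Big(-\frac{\ln Q_N}{V}\Big)\le\frac\rho2H+\int a_0(\rho\mu)\;.
\end{equation}
It remains to construct $\tau$ for a family of trial states which attains the infimum in the limit.

For $\gamma<3$, restrict $\pi$ to $|x-y|>\varepsilon$ and renormalise it. By dominated convergence, both terms in (\ref{eq:var}) converge to their original values as $\varepsilon\to0$. We may thus assume that $\pi$ vanishes near the diagonal. Let $\tau_{cc'}$ be the mass of $\pi$ on the rescaled set $c\times c'$. Then $\mu_L$ consists of the cell averages of $\mu$, which gives the first two conditions in (\ref{eq:trial}). The third follows from (\ref{eq:G}), because coarse graining does not increase relative entropy.

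For $\gamma=3$, the functional in (\ref{eq:var}) equals $\int g(\rho\mu)-\frac12\rho\ln\rho$. Its infimum is (\ref{eq:envelope}), and it is approached by profiles which take two values $\mu_1,\mu_2$ on two slabs. Round the slabs to whole cells. Take $\tau_{cc'}\propto\mu_iG_{cc'}$ if both cells lie in slab $i$, and $\tau_{cc'}=0$ otherwise.

For every fixed $\varepsilon>0$, a dimer is longer than $\varepsilon L$ with probability $O(1/\ln L)$. The mass of $G$ which joins the two slabs therefore tends to zero, and the normalisation constant of $\tau$ tends to one. All three conditions in (\ref{eq:trial}) follow, with $H_L\to\int\mu\ln\mu$. This completes the proof of Result 2.

\end{document}
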